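\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\CN}{\mathcal{CN}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Optimal Secrecy Outage and Secrecy Diversity of Non-orthogonal Multiple Access in Large-Scale Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the minimum, over all codes, of the secrecy outage probability (SOP) of a non-orthogonal multiple access (NOMA) downlink. The eavesdroppers form a Poisson point process, and their channels are unknown at the base station (BS). The BS has $N$ antennas and serves any number of channel-ordered users in one resource block. For $N=1$, we obtain the minimum SOP exactly at every signal-to-noise ratio (SNR). For general $N$, we construct an artificial-noise aided code that is within one bit per user of a converse valid for all codes. Two high-SNR results follow. 1) We determine the whole optimal secrecy diversity-multiplexing tradeoff, and show that knowing the eavesdroppers' channels would not improve it. If the rates are fixed, the weakest served user has rank $m$, and the eavesdroppers' SNR grows as the $\eta$-th power of the users' SNR with $0\le\eta\le1$, then the optimal secrecy diversity order is $(1-\eta)Nm+\eta(N-1)$. The order $m$ stated by Liu \emph{et al.} is the case $N=1$, $\eta=0$, and it requires adaptive power allocation. 2) For $\eta=1$, we determine the leading constant of the minimum SOP up to the factor $(1-2^{-R})^{N-1}$, where $R$ is the smallest rate.
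\end{abstract}

\section{Introduction}
Serving several users in the same resource block is an attractive way of raising the spectral efficiency of cellular networks. Power-domain non-orthogonal multiple access (NOMA) does so by superposition coding at the base station (BS) and successive interference cancellation at the receivers. Its outage performance for randomly located users was analyzed by Ding \emph{et al.}~\cite{Ding}. Since the superposed signal can be overheard, it is natural to protect it by wiretap coding, which goes back to Wyner~\cite{Wyner}, and by artificial noise (AN), which was introduced by Goel and Negi~\cite{Goel}.

Liu \emph{et al.}~\cite{Liu} studied these techniques for a NOMA pair surrounded by a Poisson field of eavesdroppers (Eves). They derived the secrecy outage probability (SOP) of a single-antenna scheme and of an AN-aided multiple-antenna scheme, both with fixed power allocation. They concluded that the pair formed by the $m$-th and $n$-th weakest users, $m<n$, has secrecy diversity order $m$. In related models, Tran \emph{et al.}~\cite{Tran} found that a fixed allocation leaves an outage floor, and Lei \emph{et al.}~\cite{Lei} obtained a nonzero order by dynamic allocation. He \emph{et al.}~\cite{He} optimized the decoding order, rates and powers of single-antenna NOMA under secrecy outage constraints. The AN power for one user facing Poisson Eves was optimized by Zheng and Wang~\cite{ZhengWang}. More recently, the secrecy diversity of an AN-aided relay NOMA scheme was derived by Demirkol \emph{et al.}~\cite{Demirkol}.

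On the information-theoretic side, Ekrem and Ulukus~\cite{EU} found the secrecy capacity region of the Gaussian broadcast channel with one Eve whose channel is known; see also Bagherikaram \emph{et al.}~\cite{Bagheri}. For one single-antenna user, Khisti and Wornell~\cite{KW} showed that AN is nearly optimal at high signal-to-noise ratio (SNR). Yuksel and Erkip~\cite{YE} derived the secrecy diversity-multiplexing tradeoff (DMT) for one user and one Eve when the transmitter knows both channels. For AN, which does not need the Eve's channel, they reported simulation evidence. For unknown Eves, He \emph{et al.}~\cite{HKY} found the secrecy degrees of freedom of two users, and Schaefer and Loyka~\cite{SL} found the single-user compound capacity under a norm constraint. Leroy \emph{et al.}~\cite{Leroy} identified SOP-optimal inputs for one user under a channel-ordering assumption.

\subsection{Motivation and Contribution}
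The NOMA studies above evaluate or tune a prescribed signal structure, so they do not show how much better another scheme could be. The information-theoretic studies do not cover the outage of several users facing a field of unknown Eves. We therefore minimize the SOP in the network of~\cite{Liu} over all codes, for any number $N$ of antennas and any number $K$ of users per resource block. Our contributions are the following.
\begin{itemize}
\item For $N=1$, we derive from the capacity region of~\cite{EU} the exact minimum SOP and its exact asymptote (Theorem~\ref{thm:exact} and Corollary~\ref{cor:siso}). No independence between the users' outage events is assumed.
\item For all $N$ and $K$, including $K\ge N$, we characterize the minimum SOP to within one bit per user at every SNR (Theorem~\ref{thm:gap}). Knowledge of the Eves' channels is worth at most $\log_2(2N)$ bits per user.
\item We determine the optimal secrecy DMT for all user ranks, all multiplexing gains and every polynomial growth rate of the Eves' SNR, with or without collusion (Theorem~\ref{thm:dmt}). This is our main result.
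\item When the SNRs of the users and of the Eves grow together, the SOP of the AN scheme of~\cite{Liu} does not tend to zero. We show that the minimum SOP decays as $\mathrm{SNR}^{-(N-1)}$, and we bound its leading constant within a factor that tends to one as the rates increase (Theorem~\ref{thm:const}). The exact constant at fixed rates remains open for $N\ge2$.
\end{itemize}

\subsection{Organization}
Section II defines the network and solves the single-antenna scenario. Section III treats multiple antennas. Section IV evaluates the formulas in examples, and Section V concludes. The longer proofs are in the appendices.

\section{Minimum Secrecy Outage with a Single Antenna and Channel Ordering}
We describe the network for general $N\ge1$. The BS is at the origin, and $M$ legitimate users (LUs) are independently and uniformly placed in a disc centered at it. An LU at distance $d$ has the row channel $h=f/\sqrt{1+d^\alpha}$, where $f\sim\CN(0,\I_N)$ and $\alpha>2$. We put $\delta=2/\alpha<1$. The LUs are ranked by increasing $\|h\|$, and those of ranks $m_1<\dots<m_K$ share a resource block. Their channels are $h_1,\dots,h_K$, the rows of a matrix $H$, and we write $m=m_1$. The pair of~\cite{Liu} is the case $K=2$, $m_2=n$.

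The Eves form a Poisson point process (PPP) of density $\lambda_e>0$ outside a protected disc of radius $r_p>0$. Eve $e$ has the channel $g_e=f_ed_e^{-\alpha/2}$, where $f_e\sim\CN(0,\I_N)$. All fading vectors are independent and quasi-static. The received signals are
\begin{equation}
y_k=\sqrt{\rho_b}\,h_kx+\zeta_k,\qquad z_e=\sqrt{\rho_e}\,g_ex+\zeta_e,
\end{equation}
with independent $\CN(0,1)$ noises. It is convenient to describe an Eve by a matrix $G\succeq0$ and the observation $z=G^{1/2}x+\zeta$, where $\zeta\sim\CN(0,\I)$. Eve $e$ is equivalent to $G_e=\rho_eg_e^\dagger g_e$, and colluding Eves are equivalent to one Eve with $G=\sum_eG_e$. If $G\preceq G'$, then the Eve $G$ is a degraded version of the Eve $G'$.

The BS and the LUs know $H$, but not the Eves' channels. Given $H$, a \emph{scheme} is a sequence of codes of length $L\to\infty$ with stochastic encoders and $L^{-1}\sum_t\E\|x_t\|^2\le1$. It carries independent uniform messages $W=(W_1,\dots,W_K)$ of asymptotic rates $\R=(R_1,\dots,R_K)$, where $R_k>0$. It is \emph{reliable} if every LU's error probability tends to zero, and \emph{secure against $G$} if $L^{-1}I(W;z^L)\to0$. An outage occurs unless the scheme is reliable and secure against every Eve. The minimum SOP is\footnote{We bound the infimum by measurable functions of $H$, so the expectation may be read as either an upper or a lower integral.}
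\begin{equation}
P^*(\R)=\E_H\Big[\inf_{\text{schemes}}\Pr\{\text{outage}\mid H\}\Big].
\end{equation}
Logarithms are to base two, $T_k=2^{R_k}$, and $c,C$ denote positive constants that do not depend on the SNR.

\subsection{Channel Statistics and Secrecy Threshold}
\begin{lemma}\label{lem:stat}
(a) The gains $\xi_e=\|g_e\|^2$ form a PPP, and the directions $\hat g_e=g_e/\|g_e\|$ are independent uniform marks. The mean number of Eves with $\xi_e>y$ is
\begin{equation}
\Lambda(y)=\pi\lambda_e\,\E\big[(\|f\|^{2\delta}y^{-\delta}-r_p^2)^+\big].
\end{equation}
Hence $\Lambda(y)\le Cy^{-\delta}$ for all $y$, and $\Lambda(y)\ge cy^{-\delta}$ on bounded intervals. The sum $\sum_e\xi_e$ has a finite exponential moment.

(b) The channel of an unranked LU has a bounded density, which is bounded away from zero on bounded sets. The function $F(t)=\Pr\{\|h\|^2\le t\}$ satisfies $F(t)\le\ell t^N$, and $F(t)\sim\ell t^N$ as $t\to0$, where $\ell=\E[(1+d^\alpha)^N]/N!$.
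\end{lemma}
\begin{proof}
We have $\xi_e>y$ exactly when $d_e^2<\|f_e\|^{2\delta}y^{-\delta}$, and $\hat g_e$ is independent of $(d_e,\|f_e\|)$. The marking and mapping theorems give the first claims of (a). For $0<\theta<r_p^\alpha$, Campbell's theorem gives
\[
\ln\E e^{\theta\sum_e\xi_e}=2\pi\lambda_e\int_{r_p}^\infty\big[(1-\theta t^{-\alpha})^{-N}-1\big]t\,dt<\infty .
\]
Part (b) follows by conditioning on the bounded distance $d$.
\end{proof}

For the remainder of this section, $N=1$. Put $\gamma_k=\rho_b|h_k|^2$ and $\beta_k=(T_k-1)\prod_{j<k}T_j$. The effective SNR of the Eves is $\gamma_E=\rho_e\max_e\xi_e$, or $\gamma_E=\rho_e\sum_e\xi_e$ if they collude.

\begin{lemma}\label{lem:thr}
A reliable scheme that is secure against an Eve of SNR $\gamma$ exists if and only if
\begin{equation}\label{eq:thr}
\gamma<\gamma_1\qquad\text{and}\qquad(1+\gamma)\sum_{k=1}^K\frac{\beta_k}{\gamma_k-\gamma}\le1 .
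\end{equation}
\end{lemma}
\begin{proof}
If $\gamma\ge\gamma_1$, then LU 1 is degraded with respect to the Eve, so $R_1>0$ is impossible. Let $\gamma<\gamma_1$. We use the scalar case of the capacity theorem for degraded Gaussian multi-receiver wiretap channels in~\cite{EU}, counting one complex symbol as two real ones. It states that $\R$ is achievable if and only if there are cumulative powers $1\ge p_1\ge\dots\ge p_{K+1}=0$ with
\[
R_k\le\log\frac{1+\gamma_kp_k}{1+\gamma_kp_{k+1}}-\log\frac{1+\gamma p_k}{1+\gamma p_{k+1}},\qquad k=1,\dots,K .
\]
Substitute $v_j=p_j/(1+\gamma p_j)$, so that $(1+\gamma_kp_j)/(1+\gamma p_j)=1+(\gamma_k-\gamma)v_j$. The inequalities become $v_k\ge T_kv_{k+1}+(T_k-1)/(\gamma_k-\gamma)$, with $v_{K+1}=0$. Their least solution has $v_1=\sum_k\beta_k/(\gamma_k-\gamma)$. Finally, $p_1\le1$ is equivalent to $v_1\le1/(1+\gamma)$.
\end{proof}
A similar power recursion appears in~\cite{He}. The substitution above makes it linear.

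\subsection{Secrecy Outage Probability}
The left side of the second inequality in \eqref{eq:thr} increases to infinity on $[0,\gamma_1)$. Let $\gamma^*$ be the point at which it equals one, and put $\gamma^*=0$ if $\sum_k\beta_k/\gamma_k\ge1$.

\begin{theorem}\label{thm:exact}
For $N=1$ and all SNRs, $P^*=\Pr\{\gamma_E>\gamma^*\}$. For non-colluding Eves, this is
\begin{equation}
P^*=1-\E_H\big[e^{-\Lambda(\gamma^*/\rho_e)}\big],\qquad\Lambda(y)=\delta\pi\lambda_ey^{-\delta}\Gamma(\delta,r_p^\alpha y),
\end{equation}
where $\Gamma(\cdot,\cdot)$ is the upper incomplete Gamma function and $\Lambda(0)=\infty$. The minimum is unchanged if the BS knows the Eves' channels.
\end{theorem}
\begin{proof}
Almost surely $\gamma_E>0$. If $\gamma_E>\gamma^*$, then every scheme fails by Lemma~\ref{lem:thr}. If $\gamma^*>0$, the lemma provides a scheme that is secure against SNR $\gamma^*$. It depends only on $H$, and by degradedness it is secure whenever $\gamma_E\le\gamma^*$. The formula is the void probability of the PPP in Lemma~\ref{lem:stat}.
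\end{proof}

\begin{proposition}\label{prop:pair}
For a pair, put $\Delta=\beta_1\gamma_2+\beta_2\gamma_1$. If $\Delta<\gamma_1\gamma_2$, then $\gamma^*$ is the smaller root of
\[
T_1T_2\gamma^2-(\gamma_1+\gamma_2+\Delta+1-T_1T_2)\gamma+\gamma_1\gamma_2-\Delta=0,
\]
and the optimal power fraction of the strong LU is $a_n=(T_2-1)/(\gamma_2-T_2\gamma^*)$.
\end{proposition}
\begin{proof}
Clear the denominators in \eqref{eq:thr}. The quadratic is positive at $0$ and negative at $\gamma_1$. The power fraction is $p_2=v_2/(1-\gamma^*v_2)$.
\end{proof}

\subsection{Secrecy Diversity Order Analysis}
The optimal secrecy diversity order is $d^*=-\lim_{\rho_b\to\infty}\log P^*/\log\rho_b$.

\begin{corollary}\label{cor:siso}
For $N=1$, fixed rates and fixed $\rho_e$, we have $d^*=m$ and
\begin{equation}\label{eq:siso}
P^*\sim\binom Mm\ell^m\,\E\big[(T_1(1+\gamma_E)-1)^m\big]\rho_b^{-m}.
\end{equation}
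\end{corollary}
\begin{proof}
The gain of rank $j$ is below $t$ with probability at most $\binom Mj(\ell t)^j$, and this bound is asymptotically exact as $t\to0$. By \eqref{eq:thr}, an outage occurs if $\gamma_1<\gamma_E+\beta_1(1+\gamma_E)=T_1(1+\gamma_E)-1$. Conversely, for $0<\epsilon<1$, an outage implies
\[
\gamma_1<\gamma_E+\frac{\beta_1(1+\gamma_E)}{1-\epsilon}\qquad\text{or}\qquad\gamma_2<\gamma_E+\frac{1+\gamma_E}{\epsilon}\sum_{k\ge2}\beta_k .
\]
All moments of $\gamma_E$ are finite, so the last event has probability $O(\rho_b^{-m_2})$. Apply dominated convergence and let $\epsilon\to0$.
\end{proof}
Thus the stronger LUs cost nothing to first order: \eqref{eq:siso} is also the asymptote of LU 1 served alone.

\begin{remark}
For fixed power fractions $a_m$ and $a_n$, the exact SOP in \cite[Theorem 2]{Liu} contains the term $\Pr\{a_m\gamma_E>1/(T_1a_n)-1\}$. This term is positive and independent of $\rho_b$, but it is omitted in \cite[Corollary 2 and Proposition 2]{Liu}. The order of that scheme is therefore zero, in agreement with~\cite{Tran,Lei}, although the floor is too low to be visible in the high-SNR plots of~\cite{Liu}.
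\end{remark}

\begin{remark}
In~\cite{Liu} each Eve is given the interfering signal, which is a more demanding criterion than ours. The asymptote \eqref{eq:siso} is attained under that criterion too, by $a_n=\min\{1/2,T_2/\gamma_2\}$. Indeed, the strong LU is then secure if $\gamma_2\ge\max\{2T_2,T_2^2\gamma_E\}$, and the weak LU is secure if $1+\gamma_1\ge T_1(1+\gamma_E)(1+T_2\gamma_1/\gamma_2)$. An outage thus implies $1+\gamma_1<T_1(1+\gamma_E)(1+\epsilon T_2)$ or $\gamma_2<C(1+\gamma_E)/\epsilon$, and the preceding proof applies.
\end{remark}

\section{Optimal Security with Multiple Antennas and Artificial Noise}
For $N\ge2$ the Eves are no longer ordered by degradedness, so there is no worst Eve to design for. Instead, we construct one code that is nearly optimal against all Eves at once.

Let $\mathcal Q=\{Q\succeq0:\tr Q\le1\}$. For a nonempty set $S\subseteq\{1,\dots,K\}$, let $H_S$ consist of the rows indexed by $S$, and put $R_S=\sum_{k\in S}R_k$. Define
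\begin{equation}
B_S(Q,G)=\rho_bH_SQ^{1/2}(\I+Q^{1/2}GQ^{1/2})^{-1}Q^{1/2}H_S^\dagger,\qquad C_S(Q,G)=\log\det(\I+B_S(Q,G)).
\end{equation}
We write $B_k$ for $B_{\{k\}}$. The matrix $B_S$ is the error covariance when the Eve estimates $\sqrt{\rho_b}H_Sx$ and $x\sim\CN(0,Q)$. It is continuous, increasing in $Q$ and decreasing in $G$.

\subsection{New Coding Bounds}
\begin{lemma}\label{lem:conv}
Every reliable scheme has a matrix $Q\in\mathcal Q$ with the following property. If the scheme is secure against $G$, then

(i) $R_S\le C_S(Q,G)$ for every $S$, and

(ii) $B_k\big(Q/(1-T_k^{-1}),G\big)\ge T_k$ for every $k$.
\end{lemma}
\begin{proof}
The proof is in Appendix A. It uses the Sato-type argument of~\cite{KW}.
\end{proof}

\begin{lemma}\label{lem:ach}
Fix $H$, $\R$, $Q\in\mathcal Q$ and $\kappa>0$. Let $\mathcal G$ be the set of all $G\succeq0$ satisfying
\begin{equation}\label{eq:ach}
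R_S\le\log\det\frac{\kappa\I+B_S(Q,G)}{1+\kappa}\qquad\text{for every }S .
\end{equation}
If $\mathcal G$ is nonempty, then a single reliable scheme is secure against every $G\in\mathcal G$.
\end{lemma}
\begin{proof}
The proof is in Appendix B.
\end{proof}

The code is a Marton code~\cite{Marton} with a likelihood encoder~\cite{SCP}. Rate conditions of this type were derived for the discrete two-user wiretap broadcast channel by Yassaee \emph{et al.}~\cite{YAG}. The auxiliary variable of an LU is a noisy copy of its noiseless output, an idea that we take from distributed decode-forward~\cite{LKK}. The point here is that these choices, and the binning rates, do not involve $G$. The part of $x$ that the auxiliary variables leave undetermined is sent as AN, and no common null space of the LUs is required.

\subsection{Secrecy Outage Probability}
Define
\begin{align}
\Psi(\R)&=\E_H\Big[\inf_{Q\in\mathcal Q}\Pr\{R_S>C_S(Q,G_e)\text{ for some }e,S\mid H\}\Big],\\
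\Psi_0(\R)&=\Pr\{R_S>C_S(\I,G_e)\text{ for some }e,S\}.
\end{align}
For colluding Eves, the family $\{G_e\}$ is replaced by its sum. Let $\mathbf 1$ be the all-ones vector.

\begin{theorem}\label{thm:gap}
For all $N$, $K$, rates and SNRs,
\begin{equation}\label{eq:gap}
\Psi(\R)\le P^*(\R)\le\Psi(\R+\mathbf1),\qquad\Psi_0(\R)\le P^*(\R)\le\Psi_0\big(\R+\log(2N)\mathbf1\big).
\end{equation}
The lower bound $\Psi_0(\R)$ remains valid if the BS knows the channels of all Eves.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:conv}(i) gives the first lower bound. For $\kappa=1$, condition \eqref{eq:ach} reads $R_S+|S|\le C_S(Q,G)$, which gives the first upper bound. Every $Q\in\mathcal Q$ satisfies $Q\preceq\I$, even if it depends on the Eves, and this gives the lower bound $\Psi_0$. Finally, $(N\I+G)^{-1}\succeq N^{-1}(\I+G)^{-1}$, so $C_S(\I/N,G)\ge C_S(\I,G)-|S|\log N$.
\end{proof}

\begin{remark}
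The proof does not use the distribution of the channels. Theorem~\ref{thm:gap} therefore holds for any fading law, any point process of Eves independent of $H$, and any number of antennas per Eve.
\end{remark}

\subsection{Secrecy Diversity Order Analysis}
Let $\rho_b=\rho\to\infty$, and let $\rho_e$ be a constant multiple of $\rho^\eta$, where $\eta\ge0$. The single-antenna analysis of~\cite{Liu} has $\eta=0$, whereas raising the transmit power corresponds to $\eta=1$. Let the rates be bounded away from zero and satisfy $R_k/\log\rho\to r_k\ge0$. Put $r_S=\sum_{k\in S}r_k$.

Given $S$, let $s=|S|$, $q=\min\{s,N\}$ and $m_S=\max_{k\in S}m_k$. Define the weights
\[
w_1=N+s-1+N(m_S-s),\qquad w_i=N+s+1-2i\quad(2\le i\le q).
\]
For $b=(b_1,\dots,b_q)$, with $b_i=0$ for $i>q$, put
\begin{equation}\label{eq:Phi}
\Phi_S(b,l)=\sum_{i=1}^qw_i(1-b_i)+\Big[\sum_{i=1}^N(l-b_i)^+-\delta(\eta-l)\Big]^+ .
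\end{equation}
Finally, let $D_S(r)$ be the value of $\Phi_S$ at
\begin{equation}\label{eq:opt}
l=\min\{1,\eta,(q-r)^+\},\qquad b_i=\min\{1,(r+l+1-i)^+\}\quad(i\le q).
\end{equation}

\begin{theorem}\label{thm:dmt}
For non-colluding Eves, the optimal secrecy diversity order is
\begin{equation}
d^*=\min_{S\ne\emptyset}D_S(r_S).
\end{equation}
For colluding Eves, $d^*=0$ if $\eta\ge1$. If $\eta<1$, then $d^*=(1-\eta)\min_SD_S^0\big(r_S/(1-\eta)\big)$, where $D_S^0$ is the function $D_S$ for $\eta=0$. In all cases, $d^*$ is unchanged if the BS knows the Eves' channels.
\end{theorem}
\begin{proof}
The proof is in Appendix C.
\end{proof}
The minimum over subsets parallels the multiple-access DMT of Tse \emph{et al.}~\cite{TVZ}. The next statement makes each curve explicit.

\begin{proposition}\label{prop:curve}
For $0\le\eta\le1$, the graph of $D_S$ joins the following points linearly, in increasing order of $r$, and is zero after the last one:
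\begin{align*}
&\big(0,\ (1-\eta)Nm_S+\eta(N-1)s\big),&&\big(j-\eta,\ (N-j)(s-j+\eta)\big)\quad(1\le j\le q),\\
&\big(j,\ (N-j-\eta)(s-j)\big)\quad(1\le j<q),&&\Big(q-\frac{\delta\eta}{N-q+\delta},\ 0\Big).
\end{align*}
\end{proposition}
\begin{proof}
We have $\sum_iw_i=Nm_S$, and $\sum_{i>j}w_i=(N-j)(s-j)$ for $1\le j\le q$. For $r\le q-\eta$ we have $l=\eta$, and the slope changes only when some $b_i$ reaches $\eta$ or $1$. Substitution gives the listed values. For $q-\eta\le r\le q$, we have $D_S(r)=[(N-q+\delta)(q-r)-\delta\eta]^+$.
\end{proof}

\begin{corollary}\label{cor:fixed}
At fixed rates, the optimal secrecy diversity order against non-colluding Eves is
\begin{equation}
d^*=\begin{cases}(1-\eta)Nm+\eta(N-1),&0\le\eta\le1,\\ [N-1-\delta(\eta-1)]^+,&\eta\ge1.\end{cases}
\end{equation}
Against colluding Eves, it is $(1-\eta)^+Nm$.
\end{corollary}
\begin{proof}
For $\eta\le1$, use the first point in Proposition~\ref{prop:curve}. For $\eta\ge1$, \eqref{eq:opt} gives $D_S(0)=(N-1)(s-1)+[N-1-\delta(\eta-1)]^+$. Both expressions are minimized by $S=\{1\}$.
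\end{proof}

\begin{remark}
Channel ordering improves the diversity order only if $\eta<1$. For one LU and $\eta=1$, the tradeoff is $[(N-1)(1-r)-\delta r]^+$, whereas it is $(N-1)(1-r)$ against a single Eve~\cite{YE}. The loss $\delta r$ arises because about $\rho^{\delta r}$ Eves are close enough to cause an outage.
\end{remark}

\begin{remark}
In the multiple-antenna model of~\cite{Liu}, the LUs are drawn independently from a disc and a ring, without ranking. Theorem~\ref{thm:dmt} then holds with $m_S=|S|$, as noted in Appendix C. For $\eta=1$ and fixed rates, the optimal order is again $N-1$. In the scheme of~\cite{Liu}, by contrast, each LU receives the AN generated for the other one. Its signal-to-interference ratio saturates, and the order is zero.
\end{remark}

\subsection{High-SNR Constant Analysis}
Let $N\ge2$ and $\rho_e=\rho_b=\rho$, and let the Eves be non-colluding. With $\hat h_k=h_k/\|h_k\|$, define, for $Q\succ0$,
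\begin{equation}
V(Q)=\frac1{\det Q}\sum_{k=1}^K\hat h_kQ\hat h_k^\dagger\int_0^\infty\Big[\Big(\frac{T_k}{\|h_k\|^2}-\frac1y\Big)^+\Big]^{N-1}|d\Lambda(y)|,
\end{equation}
and put $\mathcal A(\R)=\E_H[\inf_{Q\in\mathcal Q,\,Q\succ0}V(Q)]$.

\begin{theorem}\label{thm:const}
For fixed rates with minimum $R_{\min}$, we have $0<\mathcal A(\R)<\infty$ and
\begin{equation}
(1-2^{-R_{\min}})^{N-1}\mathcal A(\R)\le\liminf_{\rho\to\infty}\rho^{N-1}P^*\le\limsup_{\rho\to\infty}\rho^{N-1}P^*\le\mathcal A(\R).
\end{equation}
\end{theorem}
\begin{proof}
The proof is in Appendix D.
\end{proof}

\begin{remark}
The ratio of the two bounds tends to one as the rates increase. At low rates, however, $\mathcal A$ is not the true constant. For equal rates $R<1$, the BS may transmit during only a fraction $R$ of the block, at rate one and SNR $\rho/R$. This gives the upper bound $R^{N-1}\mathcal A(\mathbf1)$. Since $\mathcal A(R\mathbf1)\ge\mathcal A(\mathbf0)>0$, this bound is smaller than $\mathcal A(R\mathbf1)$ for small $R$, and it has the same order in $R$ as the lower bound.
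\end{remark}

\section{Numerical Results}
The values in this section are direct evaluations of our formulas, not simulations.

\subsection{Single antenna}
Consider a pair with $R_1=R_2=1$, $\gamma_1=5$ and $\gamma_2=9$. The equation of Proposition~\ref{prop:pair} is $4\gamma^2-30\gamma+26=0$. Hence $\gamma^*=1$ and $a_n=1/7$, and all Eves with SNR up to one are tolerated. With the fixed fraction $a_n=0.4$ used in~\cite{Liu}, the weak LU has a channel capacity of exactly one bit, so no Eve is tolerated.

\subsection{Multiple antennas}
Table~\ref{tab} gives the optimal order of a pair with $\alpha=4$, $\eta=1$ and $r_1=r_2=r$. It also gives the best order of time division with equal slots, which is $[N-1-2(N-1+\delta)r]^+$. For $N=3$ and $N=4$, the optimal pair has the same tradeoff as one LU served alone. The ratio of the bounds in Theorem~\ref{thm:const} is $16/15$ for $N=2$ and $R_{\min}=4$, and it is below $1.05$ for $N=4$ and $R_{\min}=6$.

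\begin{table}[h]
\centering
\caption{Secrecy diversity order of a pair against non-colluding Eves}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
$N$&Optimal scheme&Equal-slot time division\\ \hline
2&$[\min\{1-1.5r,\ 2-4r\}]^+$&$[1-3r]^+$\\ \hline
3&$[2-2.5r]^+$&$[2-5r]^+$\\ \hline
4&$[3-3.5r]^+$&$[3-7r]^+$\\ \hline
\end{tabular}
\end{table}

\section{Conclusions}
We have studied the minimum SOP of a NOMA downlink in a Poisson field of unknown Eves. It was found exactly for one antenna, and to within one bit per user for any number of antennas. This gave the complete secrecy DMT, which cannot be improved by knowledge of the Eves' channels. For $N\ge2$, we have not found the exact minimum SOP. In particular, closing the gap of Theorem~\ref{thm:const} at fixed rates remains an open problem.

\section*{Appendix A: Proof of Lemma~\ref{lem:conv}}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
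Let $Q_L=L^{-1}\sum_t\E[x_tx_t^\dagger]$, and pass to a subsequence along which $Q_L\to Q\in\mathcal Q$. This choice does not depend on $G$. Put $A_S=\sqrt{\rho_b}H_S$. Linear estimation gives
\begin{equation}\label{eq:lmmse}
B_S(Q,G)=\min_D\big\{(A_S-DG^{1/2})Q(A_S-DG^{1/2})^\dagger+DD^\dagger\big\},
\end{equation}
where the minimum is in the semidefinite order.

Reliability and secrecy depend only on the marginal channels, so we may correlate $\zeta_S$ with $\zeta$. Let $\hh$ denote differential entropy. Fano's inequality and secrecy give, for every matrix $D$,
\begin{align}
LR_S-o(L)&\le I(W_S;y_S^L)-I(W_S;z^L)\le I(x^L;y_S^L\mid z^L)\nonumber\\
&\le\sum_t\hh(y_{S,t}-Dz_t)-L\,\hh(\zeta_S\mid\zeta).\label{eq:fano}
\end{align}
We bound the sum by the Gaussian maximum-entropy inequality and the concavity of $\log\det$. Independent noises and the minimizer in \eqref{eq:lmmse} then give (i).

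For (ii), write $T=T_k$ and suppose that the claim fails. By \eqref{eq:lmmse}, there is a row vector $D$ such that
\[
\frac a{1-1/T}+\tau<T,\qquad\text{where }\tau=\|D\|^2,\quad a=(A_k-DG^{1/2})Q(A_k-DG^{1/2})^\dagger .
\]
In particular, $\tau<T^2$. Take $\zeta_k=D\zeta/T+\zeta'$, where $\zeta'\sim\CN(0,1-\tau/T^2)$ is independent of $\zeta$. Then $y_k-Dz=(A_k-DG^{1/2})x-(1-1/T)D\zeta+\zeta'$, and \eqref{eq:fano} yields
\[
T\le1+\frac{a+(1-1/T)^2\tau}{1-\tau/T^2}.
\]
This rearranges to $a\ge(1-1/T)(T-\tau)$, a contradiction.

\section*{Appendix B: Proof of Lemma~\ref{lem:ach}}
\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}
Let $x\sim\CN(0,Q)$ be the channel input, and put $u_k=\sqrt{\rho_b}h_kx+\tilde\zeta_k$, with independent $\tilde\zeta_k\sim\CN(0,\kappa)$. Then
\[
\hh(u_S\mid z)=\log\det\big(\pi e(\kappa\I+B_S)\big),\qquad\mathrm{Var}(u_k\mid y_k)=\kappa+\frac{\rho_bh_kQh_k^\dagger}{1+\rho_bh_kQh_k^\dagger}.
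\]
Fix $v$ with $\max_k\mathrm{Var}(u_k\mid y_k)<v<1+\kappa$. Every $G\in\mathcal G$ satisfies
\begin{equation}\label{eq:strict}
R_S<\hh(u_S\mid z)-|S|\log(\pi ev)\qquad\text{for all }S .
\end{equation}

\emph{1) Reduction to finitely many Eves.} By continuity, each $G\in\mathcal G$ satisfies $G\preceq G'$ for some $G'$ that obeys \eqref{eq:strict} and has entries in $\mathbb Q+i\mathbb Q$. It suffices to be secure against these countably many matrices. By a diagonal argument, it is then enough to treat any finite list of them. For a finite list, we may shrink $Q$ slightly so that $\tr Q<1$, while keeping all the strict inequalities.

\emph{2) The code.} Put $R_k'=\hh(u_k)-\log(\pi ev)-R_k$ and $R'_S=\sum_{k\in S}R'_k$. For every Eve on the list,
\begin{equation}\label{eq:bin}
R_k+R_k'<I(u_k;y_k),\qquad R_S'>\sum_{k\in S}\hh(u_k)-\hh(u_S\mid z)\ge0 .
\end{equation}
From now on, $u_k,x,y_k,z$ denote sequences of length $L$, and $p$ denotes the law of $L$ independent copies of the variables above. Let $J_k=\lceil2^{LR'_k}\rceil$, $J_S=\prod_{k\in S}J_k$ and $J=\prod_kJ_k$. Draw independent codewords $u_k(W_k,j_k)\sim p(u_k)$ for all messages and all $1\le j_k\le J_k$, and write $u(W,j)$ for the resulting $K$-tuple.

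Given $W$, the encoder selects $j=(j_1,\dots,j_K)$ with probability proportional to $p(u)/\prod_kp(u_k)$, evaluated at $u=u(W,j)$. It then draws $x$ from $p(x\mid u)$. This encoder does not depend on $G$.

\emph{3) A covering estimate.} Fix an Eve on the list and a value of $W$. Define
\[
\phi_S(u_S,z)=\frac{p(u_S\mid z)}{\prod_{k\in S}p(u_k)},\qquad\Theta(z)=\frac1J\sum_j\phi_{\{1,\dots,K\}}(u(W,j),z).
\]
We claim that
\begin{equation}\label{eq:cover}
\E|\Theta(z)-1|\to0\qquad\text{when }z\sim p(z)\text{ is independent of the codebook.}
\end{equation}
Let $\mathcal T$ be the set on which $\phi_S\le J_S2^{-L\epsilon}$ for all nonempty $S$. For small $\epsilon>0$, \eqref{eq:bin} and the law of large numbers give $p(\mathcal T)\to1$. Split $\Theta=\Theta_1+\Theta_2$, where $\Theta_1$ contains the terms with $(u(W,j),z)\in\mathcal T$. Then $\E\Theta_2=p(\mathcal T^c)$ and $\E[\Theta_1\mid z]=p(\mathcal T\mid z)$.

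Condition on $z$. Two terms of $\Theta_1$ whose indices differ in every coordinate are independent. Suppose instead that the indices agree exactly on a set $S\ne\emptyset$, which happens for at most a fraction $1/J_S$ of the pairs. Given the shared codewords $u_S$, the two terms are independent, and each has mean at most $\phi_S1\{\phi_S\le J_S2^{-L\epsilon}\}$. Since $\E[\phi_S\mid z]=1$, their product has mean at most $J_S2^{-L\epsilon}$. Thus $\mathrm{Var}(\Theta_1\mid z)\le2^{K-L\epsilon}$, and
\[
\E|\Theta(z)-1|\le2p(\mathcal T^c)+2^{(K-L\epsilon)/2}\to0 .
\]

\emph{4) Secrecy.} Put
\[
\bar\Theta=\int\Theta(z)p(z)\,dz=\frac1J\sum_j\frac{p(u(W,j))}{\prod_kp(u_k(W_k,j_k))}.
\]
Given the codebook and $W$, the Eve's observation has the density $p(z)\Theta(z)/\bar\Theta$. Its $L^1$ distance from $p(z)$ is at most $2\int|\Theta(z)-1|p(z)\,dz$. By \eqref{eq:cover}, the mean of this distance tends to zero.

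\emph{5) Reliability and power.} Weight the joint law of the codebook and all the other variables by $\bar\Theta$. Since $\E\bar\Theta=1$, the result is a probability law, and it differs from the true law by $\E|\bar\Theta-1|\to0$ in $L^1$. Under the weighted law, $j$ is uniform. The selected codewords, together with $x$ and the outputs, have the law $p$. The other codewords are independent of them and keep their original law.

The usual threshold decoder at LU $k$ therefore has vanishing error probability, because $R_k+R'_k<I(u_k;y_k)$. Also, $\|x\|^2\le L$ with probability tending to one. When this fails, the encoder sends zero instead, which changes the joint law by $o(1)$ in $L^1$.

We may now fix codebooks for which the error probabilities and the finitely many distances $\theta=\|P_{Wz}-P_W\times p(z)\|_1$ all tend to zero. Couple these two laws so that they differ with probability at most $\theta$. Conditioning on whether they differ gives $I(W;z)\le1+\theta\log|\mathcal W|=o(L)$, where $\mathcal W$ is the message set.

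\section*{Appendix C: Proof of Theorem~\ref{thm:dmt}}
\renewcommand{\theequation}{C.\arabic{equation}}\setcounter{equation}{0}
By the second pair of bounds in \eqref{eq:gap}, it suffices to treat each set $S$ separately. Put $r=r_S$. We show that the event ``$C_S(\I,G_e)<R$ for some $e$'' has exponent $D_S(r)$ whenever $R/\log\rho\to r$ and $R$ is bounded away from zero. We use the eigenvalue method of Zheng and Tse~\cite{ZT}.

\emph{1) A minimization.} Let $\mathcal F(r)$ be the set of all $(b,l)$ with
\[
1\ge b_1\ge\dots\ge b_q\ge0,\qquad0\le l\le\min\{\eta,b_1\},\qquad\sum_ib_i-l\le r .
\]
We claim that $\min_{\mathcal F(r)}\Phi_S=D_S(r)$. Fix $l$. Raising any $b_i$ does not increase $\Phi_S$. Moving an amount from $b_j$ to $b_i$, $i<j$, lowers the first term of \eqref{eq:Phi} by at least twice that amount, and raises the second term by at most that amount. Hence the best choice is $b_i=\min\{1,(r+l+1-i)^+\}$.

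Now increase $l$ within $[0,\min\{1,\eta\}]$. While $r+l<q$, one coordinate $b_j$ increases at the same speed, and the earlier ones equal one. The first term falls at rate $w_j\ge N-j+1$, and the second rises at rate at most $N-j+\delta$. Since $\delta<1$, $\Phi_S$ decreases. Once $r+l\ge q$, the vector $b$ is constant and $\Phi_S$ is nondecreasing in $l$. This proves the claim.

\emph{2) The channels of the LUs.} Let $\mu_1\ge\dots\ge\mu_q$ be the nonzero eigenvalues of $H_S^\dagger H_S$, and put $\mu_i=0$ for $i>q$. Let the rows of $H_S$ have ranks $i_1<\dots<i_s=m_S$ and squared norms $t_1,\dots,t_s$. On the set $t_1<\dots<t_s$, the density of $H_S$ is proportional to the product of the unranked densities of its rows, multiplied by
\[
[1-F(t_s)]^{M-i_s}\prod_{j=1}^s[F(t_j)-F(t_{j-1})]^{i_j-i_{j-1}-1},\qquad t_0=i_0=0 .
\]
Since $t_j\le\mu_1$, Lemma~\ref{lem:stat}(b) bounds this density above by $C\mu_1^{N(m_S-s)}$. It is at least $c\mu_1^{N(m_S-s)}$ if $\mu_1\le1$, $t_1\ge c_0\mu_1$ and $t_{j+1}\ge2t_j$, for any fixed $c_0>0$. For LUs drawn independently from bounded regions, the same bounds hold with $m_S=s$.

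In singular-value coordinates, Lebesgue measure is proportional to $\prod_i\mu_i^{|N-s|}\prod_{i<j}(\mu_i-\mu_j)^2\,d\mu$ times the invariant measure on the singular vectors. Using $(\mu_i-\mu_j)^2\le\mu_i^2$ and integrating, we obtain
\begin{equation}\label{eq:eig}
\Pr\{\mu_i\le\rho^{b_i-1}\text{ for all }i\le q\}\le C\rho^{-\sum_iw_i(1-b_i)}.
\end{equation}

For a matching lower bound, let $1\ge b_1\ge\dots\ge b_q\ge0$, and fix a small $\theta>0$. Let $\mathcal E$ be the event that $\mu_i\in[\theta^i,2\theta^i]\rho^{b_i-1}$ for all $i\le q$. On $\mathcal E$ we have $\mu_{i+1}\le2\theta\mu_i$. Hence $t_j=\mu_1(|v_j|^2+O(\theta))$, where $v$ is the leading left singular vector. Restrict $v$ to a fixed set of positive measure on which $|v_1|^2\ge c_0$ and $|v_{j+1}|^2\ge3|v_j|^2$. For small $\theta$ the lower bound on the density applies, and
\begin{equation}\label{eq:eiglow}
\Pr(\mathcal E)\ge c\rho^{-\sum_iw_i(1-b_i)}.
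\end{equation}

\emph{3) The effect of one Eve.} Write $\hat g_e$ in an eigenbasis of $H_S^\dagger H_S$. Put $\gamma_e=\rho_e\xi_e$ and $\omega_e=\sum_{i=1}^N|\hat g_{e,i}|^2/(1+\rho\mu_i)\le1$. The matrix determinant lemma gives
\begin{equation}\label{eq:det}
2^{C_S(\I,G_e)}=\frac{\det(\I+\rho H_S^\dagger H_S+G_e)}{\det(\I+G_e)}=\frac{1+\gamma_e\omega_e}{1+\gamma_e}\prod_i(1+\rho\mu_i).
\end{equation}
The last fraction lies between $\max\{(1+\gamma_e)^{-1},\omega_e\}$ and $(1+\gamma_e)^{-1}+\omega_e$. Given $H$, the vector $(|\hat g_{e,i}|^2)_{2\le i\le N}$ is uniformly distributed on the simplex.

\emph{4) Upper bound on the probability.} Fix $\epsilon>0$, and define $b_i$ by $\rho^{b_i}=1+\rho\mu_i$. Both $\mu_1$ and $\sum_e\xi_e$ have exponential tails. Outside an event whose probability decays faster than every power of $\rho$, we therefore have $b_1\le1+\epsilon$ and $1+\gamma_e\le\rho^{\eta+\epsilon}$ for all $e$.

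Put $l=(\sum_ib_i-r-\epsilon)^+$. By \eqref{eq:det}, for large $\rho$ an outage requires an Eve with $1+\gamma_e\ge\rho^l$ and $\omega_e\le\rho^{-l}$. This forces $l\le\min\{b_1,\eta+\epsilon\}$, and $|\hat g_{e,i}|^2\le\rho^{b_i-l}$ for all $i$. If $\rho^l\ge2$, then Lemma~\ref{lem:stat}(a) and the union bound show that such an Eve exists with conditional probability at most
\[
C\min\big\{1,\ \rho^{\delta(\eta-l)-\sum_i(l-b_i)^+}\big\}.
\]
If $\rho^l<2$, this bound is trivial for $C\ge2^{N+1}$.

Cover the range of $b$ by finitely many cubes of side $\epsilon$, and apply \eqref{eq:eig} to each cube. The exponent of the outage probability is at least the minimum of $\Phi_S$ over the constraints of $\mathcal F(r)$ relaxed by $\epsilon$, less $O(\epsilon)$. By compactness, this tends to $D_S(r)$ as $\epsilon\to0$.

\emph{5) Lower bound on the probability.} Choose $0\le r'<r$ if $r>0$, and $r'=0$ if $r=0$. Let $(b,l)$ now be a fixed minimizer in $\mathcal F(r')$. Given $H$, consider the Eves with $\gamma_e\ge\rho^l$ and $|\hat g_{e,i}|^2\le\min\{1,\rho^{b_i-l}\}/N$ for all $i\ge2$. Since $l\le\eta$, their number is Poisson with mean at least $c\rho^{\delta(\eta-l)-\sum_i(l-b_i)^+}$. By \eqref{eq:eiglow}, the probability that $\mathcal E$ occurs and that such an Eve exists is at least $c\rho^{-D_S(r')}$.

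For this Eve, $\sum_i|\hat g_{e,i}|^2\rho^{-b_i}\le2\rho^{-l}$, because $l\le b_1$. Whenever $\mu_i\le\rho^{b_i-1}$ for all $i$, we may replace each $1+\rho\mu_i$ by the larger number $2\rho^{b_i}$ in \eqref{eq:det}. This gives
\[
2^{C_S(\I,G_e)}\le2^{N+1}\rho^{\sum_ib_i-l}\le2^{N+1}\rho^{r'}.
\]
If $r>0$, this is an outage for large $\rho$, and we let $r'\uparrow r$. If $r=0$, the same bound gives $\tr B_S\le2^{N+1}$. On $\mathcal E$ the eigenvalues are smaller by a further factor $2\theta$, and $\tr B_S$ is linear in them. Hence $C_S\le2^{N+2}\theta\log e$, which is below $R$ for small $\theta$. This settles the non-colluding case.

\emph{6) Colluding Eves.} Let $G=\sum_eG_e$. By Lemma~\ref{lem:stat}(a), $G\preceq\rho^{\eta+\epsilon}\I$ outside an event whose probability decays faster than every power of $\rho$. The matrix $\sum_eg_e^\dagger g_e$ is almost surely positive definite, so $G\succeq c\rho^\eta\I$ with probability bounded away from zero. In these two situations, respectively,
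\[
C_S\ge\log\det\big(\I+\tfrac12\rho^{1-\eta-\epsilon}H_SH_S^\dagger\big),\qquad C_S\le\log\det\big(\I+C\rho^{1-\eta}H_SH_S^\dagger\big).
\]
For $\eta<1$, steps 4 and 5 with $l=0$ and SNR $\rho^{1-\eta}$ give the exponent $(1-\eta)D_S^0(r/(1-\eta))$. For $\eta\ge1$, the second bound is below $R$ whenever $\|H_S\|$ is smaller than a fixed constant, so the exponent is zero.

\section*{Appendix D: Proof of Theorem~\ref{thm:const}}
\renewcommand{\theequation}{D.\arabic{equation}}\setcounter{equation}{0}
The $k$-th integral in $V$ is positive and at most $C\|h_k\|^{-2(N-1+\delta)}$. This bound is integrable by Lemma~\ref{lem:stat}(b), since $\delta<1$. Also, $\hat h_kQ\hat h_k^\dagger\ge\det Q$ for $Q\in\mathcal Q$. Hence $0<\mathcal A<\infty$.

\emph{1) Counting the harmful Eves.} Fix $Q\succeq\epsilon\I$, where $0<\epsilon\le1$, and fix $H$ with no two rows parallel, which holds almost surely. Let $\nu_k$ be the mean number of Eves with $B_k(Q,G_e)<T_k$. Dropping the indices, we have
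\[
B_k=\rho\,hQh^\dagger\Big[\psi+\frac{1-\psi}{1+\rho\,gQg^\dagger}\Big],\qquad\psi=1-\frac{|hQg^\dagger|^2}{(hQh^\dagger)(gQg^\dagger)}.
\]
Moreover,
\[
B_k\ge\epsilon\rho\,h(\I+G_e)^{-1}h^\dagger\ge\epsilon\rho\|h\|^2\max\big\{1-|\hat h\hat g^\dagger|^2,\ (1+\rho\xi)^{-1}\big\}.
\]
Suppose that $\epsilon\rho\|h\|^2\ge2T_k$. A harmful Eve then has $\xi>\epsilon\|h\|^2/(2T_k)$ and $1-|\hat h\hat g^\dagger|^2<T_k/(\epsilon\rho\|h\|^2)$. Since $\Pr\{1-|\hat h\hat g^\dagger|^2<t\}=t^{N-1}$ for $t\le1$, we obtain
\begin{equation}\label{eq:dom}
\rho^{N-1}\nu_k\le C_\epsilon\|h_k\|^{-2(N-1+\delta)}.
\end{equation}

For fixed $\xi$, and directions within $O(\rho^{-1/2})$ of $\hat h$ up to a phase, we have $B_k=\rho\,hQh^\dagger\psi+\|h\|^2/\xi+o(1)$. The direction $v$ of $gQ^{1/2}$ has density $(vQ^{-1}v^\dagger)^{-N}/\det Q$ with respect to the uniform law. Therefore
\[
\Pr\{\psi<t\}\sim t^{N-1}(\hat hQ\hat h^\dagger)^N/\det Q\qquad(t\to0).
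\]
Take $t=(T_k-\|h\|^2/\xi)^+/(\rho\,hQh^\dagger)$ and integrate over $\xi$, using the domination just established. It follows that $\rho^{N-1}\nu_k$ tends to the $k$-th term of $V(Q)$. For large $\rho$, the sets of harmful directions for different $k$ are disjoint. Hence
\begin{equation}\label{eq:lim}
\rho^{N-1}\Pr\{B_k(Q,G_e)<T_k\text{ for some }e,k\mid H\}\to V(Q).
\end{equation}

\emph{2) Lower bound.} Put $\tau=1-2^{-R_{\min}}$. By compactness, there are finitely many $Q_i\succ0$ of trace at most $1+\epsilon$ such that every $Q\in\mathcal Q$ satisfies $Q\preceq Q_i$ for some $i$. By Lemma~\ref{lem:conv}(ii) and monotonicity, every reliable scheme has an index $i$ for which it is in outage whenever $B_k(Q_i/\tau,G_e)<T_k$ for some $e,k$. The function $V$ is homogeneous of degree $1-N$. Thus \eqref{eq:lim} and Fatou's lemma give
\[
\liminf_{\rho\to\infty}\rho^{N-1}P^*\ge\E_H\big[\min_iV(Q_i/\tau)\big]\ge\Big(\frac\tau{1+\epsilon}\Big)^{N-1}\mathcal A(\R).
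\]
Now let $\epsilon\to0$.

\emph{3) Upper bound.} Fix $\kappa>0$ and $0<\epsilon\le1/N$. Choose $Q=Q(H)$ measurably to minimize $V$ on the compact set $\{Q\in\mathcal Q:Q\succeq\epsilon\I\}$, and use the scheme of Lemma~\ref{lem:ach}.

If \eqref{eq:ach} fails for a set with $|S|\ge2$, then $C_S(\I,G_e)$ is below a constant depending only on $\epsilon$, $\kappa$, $K$ and $\R$. By Appendix C, this event has exponent $D_S(0)=(N-1)|S|>N-1$, so it is negligible.

If \eqref{eq:ach} fails for $S=\{k\}$, then $B_k<(1+\kappa)T_k$. The channels with $\epsilon\rho\|h_k\|^2<2(1+\kappa)T_k$ have probability $O(\rho^{-N})$. For the other channels, we apply \eqref{eq:lim} and dominated convergence based on \eqref{eq:dom}. It follows that $\limsup\rho^{N-1}P^*\le\E_H[V(Q(H))]$, with each $T_k$ in $V$ replaced by $(1+\kappa)T_k$. Letting first $\kappa\to0$ and then $\epsilon\to0$ gives the bound $\mathcal A(\R)$.

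\end{document}
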